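\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs,tikz-cd}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{maintheo}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Rr}{\mathrm{R}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\I}{\mathbf{I}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Os}{\mathscr{O}}
\newcommand{\Is}{\mathscr{I}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\CHW}{\widetilde{\mathrm{CH}}}
\newcommand{\ori}{\mathrm{or}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sign}{sign}
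\DeclareMathOperator{\Hom}{Hom}

\title{Rigidity and the image of higher signature maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth real variety of dimension $d$ and let $\Lc$ be a line bundle on $X$. Lerbet conjectured that $2^{d-c}$ kills the cokernel of the quadratic real cycle class map $\CHW^c(X,\Lc)\to\Hr^c(X(\R),\Z(\Lc))$. He proved this for $c\in\{0,d-1,d\}$ and, conditionally, for $c=d-2$; the general case is due to Benoist and Lerbet. We give a proof for all $c$ that uses neither the Milnor conjectures, nor étale or equivariant cohomology, nor Jacobson's isomorphism theorem. It combines the residue theorem on a curve with a decomposition of the diagonal.
\end{abstract}

\section{Introduction}

\paragraph*{The quadratic real cycle class map.} Let $X$ be a connected smooth variety of dimension $d$ over $\R$; varieties are separated and of finite type. A quadratic form on $X$ has a signature on each connected component of $X(\R)$, and it is an old problem to decide which families of integers occur. Jacobson \cite{Jac} extended the signature to higher cohomological degrees. For a line bundle $\Lc$ on $X$, his construction yields maps
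\[
\gamma_n^c:\Hr^c(X,\I^n(\Lc))\longrightarrow\Hr^c(X(\R),\Z(\Lc)).
\]
Here $\I^n$ is the unramified sheaf attached to the $n$-th power of the fundamental ideal of the Witt ring, and $\Z(\Lc)$ is the orientation sheaf of the real line bundle $\Lc(\R)$. Composing $\gamma_c^c$ with the natural map $\CHW^c(X,\Lc)\to\Hr^c(X,\I^c(\Lc))$ gives the quadratic real cycle class map $\widetilde\gamma^c$ of \cite{HWXZ}, an integral lift of the Borel--Haefliger map. This paper gives a new proof of the following result.

\begin{maintheo}
The map $\gamma_d^c$ is split surjective for every $c\geqslant0$. For $0\leqslant c\leqslant d$, the cokernels of $\gamma_c^c$ and $\widetilde\gamma^c$ are killed by $2^{d-c}$.
\end{maintheo}

\paragraph*{Earlier work.} The bound $2^{d-c}$ was proposed by Lerbet \cite[Conjecture 6.5]{Ler}. His main result \cite[Theorem 6.6]{Ler} establishes it for $c\in\{0,d-1,d\}$, and for $c=d-2$ when $\Hr^{2d-1}_{\text{ét}}(X_{\mathbb C},\Z/2)=0$. In large codimension he relies on work of Colliot-Thélène and Scheiderer \cite{CTS}. In codimension $0$ he uses a theorem of Krasnov and van Hamel \cite{vH}: with $G=\mathrm{Gal}(\mathbb C/\R)$, the evaluation map $\Hr^d_G(X(\mathbb C),\Z/2)\to\Hr^0(X(\R),\Z/2)$ is onto. Benoist and Lerbet \cite[Theorem 1.5]{BL} recently proved the surjectivity of $\gamma_d^c$, and the bound, for all $c$. They exploit the canonical section of this evaluation map found in \cite[Remark 1.6 (ii)]{BW}. The bound is optimal by a result of Hennig; see \cite[\S1.3.3]{BL}.

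These arguments start from mod $2$ cohomology classes, which must then be converted into quadratic forms. The conversion, as set out in \cite{Ler}, rests on four theorems:
\begin{itemize}
\item the comparison of equivariant and étale cohomology \cite{Cox};
\item the Milnor conjecture on Galois cohomology \cite{Voe};
\item the Milnor conjecture on quadratic forms \cite{OVV};
\item Jacobson's theorem that $\gamma_{d+1}^c$ is bijective \cite{Jac}.
\end{itemize}

\paragraph*{The approach through the diagonal.} We work with quadratic forms throughout, so there is nothing to convert. The proof has two steps. First, an $\I$-cohomology class on $X$ that depends on a parameter is constant near every real value of the parameter. This follows from the residue theorem, because the difference of two nearby real points of a curve is divisible by $2$ in the Jacobian. Second, we apply this to the diagonal of $X\times X$, viewed as a family of points of $X$. Its class has coefficients in $\I^d$ because it has codimension $d$. Local constancy gives it a Künneth decomposition with one algebraic factor and one topological factor. Since the diagonal acts as the identity, the identity of $\Hr^c(X(\R),\Z(\Lc))$ factors through $\gamma_d^c$.

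The simplification lies in what the proof depends on. Once the four theorems above are granted, the equivariant route is shorter on the page than ours. We need none of them, and no result of \cite{CTS}, \cite{vH}, \cite{BW}, \cite{Ler} or \cite{BL}. We use the formal properties of $\I$-cohomology, two classical facts on families of curves, Poincaré duality and, when $X$ is not proper, a normal crossings compactification.

\paragraph*{Sources of the method.} The first step is a rigidity theorem in the tradition of Suslin, Gabber and Gillet--Thomason. It is a special case of a theorem of Ananyevskiy and Druzhinin \cite{AD}. We prove it directly, following the pattern of \cite[\S4]{SV} and using a rank one form of the kind studied by Witt \cite{Wit}. The use of henselian rigidity to reach the Euclidean topology goes back to Suslin \cite{Sus}. Letting a decomposed diagonal act on cohomology is a standard device, as in \cite{BS}. We do not know of an earlier application of these ideas to the image of the signature.

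\paragraph*{Contents.} Section \ref{sec:prelim} states the standard facts that we use. Section \ref{sec:rigidity} proves rigidity, and Section \ref{sec:diagonal} decomposes the diagonal and splits $\gamma_d^c$. Section \ref{sec:exponent} deduces the bound on the cokernel.

\section{Preliminaries}\label{sec:prelim}

\subsection{The sheaves $\I^n$}

Let $Y$ be a smooth real variety and $\Lc$ a line bundle on $Y$. A section of $\I^n(\Lc)$ over a connected étale $Y$-scheme $U$ is an element of $\mathrm I^n(\R(U),\Lc)$ whose second residues at the codimension $1$ points of $U$ vanish. For $n\leqslant0$ this is the Witt sheaf $\W(\Lc)$. These are Nisnevich sheaves, equipped with products and with pullbacks along morphisms of smooth varieties. We use three formal properties, for which see \cite[Chapter 5]{Mor} and \cite{Fas08,Fas20}. They belong to the calculus of residues and transfers and do not require the Milnor conjectures.

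\begin{itemize}
\item[(G1)] The Gersten complex computes both the Zariski and the Nisnevich cohomology of $\I^n(\Lc)$, with or without supports. In particular, if $Z\subseteq Y$ is a smooth closed subvariety of codimension $r$ with normal bundle $N$, then
\[
\Hr^{i+r}_Z(Y,\I^{n+r}(\Lc))\cong\Hr^i(Z,\I^n(\Lc\otimes\det N)).
\]

\item[(G2)] For a smooth divisor $s:Z\hookrightarrow Y$, there is an exact sequence
\[
\Hr^i(Y,\I^{n+1}(\Lc))\to\Hr^i(Y\setminus Z,\I^{n+1}(\Lc))\xrightarrow{\partial_Z}\Hr^i(Z,\I^n(\Lc\otimes N))\xrightarrow{s_*}\Hr^{i+1}(Y,\I^{n+1}(\Lc)).
\]
The \emph{residue} $\partial_Z$ commutes with smooth pullbacks. If $\alpha$ is a class on $Y$ and $\beta$ is a class on $Y\setminus Z$, the residue of their product is $\pm\partial_Z(\beta)\cdot\alpha_{|Z}$, with a sign depending only on the degrees.

\item[(G3)] A smooth projective morphism $f:Y'\to Y$ of relative dimension $1$ induces a pushforward
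\[
f_*:\Hr^{i+1}(Y',\I^{n+1}(f^*\Lc\otimes\omega_{Y'/Y}))\to\Hr^i(Y,\I^n(\Lc)).
\]
One has $f_*s_*=\mathrm{Id}$ for every section $s$ of $f$, using the canonical trivialisation of $\omega_{Y'/Y}\otimes N$ along $s$.
\end{itemize}

Cohomology commutes with cofiltered limits of smooth varieties along affine étale maps. These properties therefore extend to such limits, for example to henselisations and to smooth schemes over them.

\subsection{The quadratic real cycle class map}

The functor $U\mapsto U(\R)$ preserves fibre products. It takes étale maps to local homeomorphisms and Nisnevich coverings to surjective families. It thus defines a morphism of topoi $\rho:Y(\R)\to Y_{\mathrm{Nis}}$, natural in $Y$. The stalk of $\rho^*\mathscr F$ at $y\in Y(\R)$ is $\mathscr F(\Spec\Os^h_{Y,y})$.

For $n\geqslant0$, a section $b$ of $\I^n$ over $U$ defines the locally constant function $x\mapsto2^{-n}\sign(x^*b)$ from $U(\R)$ to $\Z$. Sending a local generator of $\Lc$ to the orientation that it determines, we obtain a morphism
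\[
\sign_n:\rho^*\I^n(\Lc)\longrightarrow\Z(\Lc).
\]
These morphisms are compatible with products and pullbacks. The map $\gamma_n^c$ is pullback along $\rho$ followed by $\sign_n$. By (G1), this agrees with the usual definition through the Zariski topology. The same recipe applies to cohomology with supports and to the complexes $\RG$; we denote all the resulting maps by $\gamma$.

\subsection{Families of curves}

\begin{itemize}
\item[(C1)] Every real point of a connected smooth real variety of positive dimension has a Zariski neighbourhood $U$ that admits an \emph{elementary fibration} $U\to V$. This means that $V$ is smooth and $U=\overline U\setminus U_\infty$, where $\overline U\to V$ is a smooth projective curve with geometrically connected fibres and $U_\infty$ is a closed subscheme that is finite, étale and surjective over $V$. This is due to Artin \cite[XI, 3.3]{SGA}; see \cite{PSV} for arbitrary infinite base fields.

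\item[(C2)] In this situation, consider the functor sending a $V$-scheme $T$ to the group of isomorphism classes of line bundles on $\overline U_T$ trivialised along $U_{\infty,T}$. It is represented by a smooth commutative $V$-group scheme $J$, an extension of $\mathrm{Pic}_{\overline U/V}$ by a torus \cite[Chapter 8]{BLR}. Multiplication by $2$ on $J$ is étale, since it is invertible on the Lie algebra.
\end{itemize}

\section{Rigidity at a real point}\label{sec:rigidity}

Fix a smooth real variety $X$, a line bundle $\Lc$ on $X$ and integers $i,n\geqslant0$. Set
\[
F(T)=\Hr^i(X\times T,\I^n(\Lc)).
\]
In this section, $S$ is the henselisation of a smooth real variety $U$ at a real point $u$. By Hensel's lemma, every unit on $S$ is a square up to sign. Hence the Witt class of a nondegenerate rank one form on $S$ is $\pm1$.

\begin{lem}\label{lem:sections}
Let $\overline C\to S$ be a smooth projective curve, let $C_\infty\subseteq\overline C$ be a closed subscheme that is finite étale over $S$, and set $C=\overline C\setminus C_\infty$. Let $s_0,s_1$ be disjoint sections of $C\to S$. Assume that $\omega_{C/S}$ is trivial. Assume also that $\Os(s_0-s_1)$, with its canonical trivialisation along $C_\infty$, is the square of a line bundle $\Nc$ on $\overline C$ trivialised along $C_\infty$. Then $s_0^*=s_1^*:F(C)\to F(S)$.
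\end{lem}

\begin{proof}
Let $\Sigma$ be the union of the two sections and let $\theta$ be a generator of $\omega=\omega_{\overline C/S}$ over $C$. Over $\overline C\setminus\Sigma$, the isomorphism $\Nc^{\otimes2}\cong\Os(s_0-s_1)$ is a nondegenerate rank one form $\varphi$, whose restriction to $C_\infty$ is $\langle1\rangle$. Thus
\[
\psi=\varphi-\langle1\rangle\in\Hr^0(\overline C\setminus\Sigma,\I^1)
\]
vanishes on $C_\infty$. Trivialising $\Nc$ near $s_j$ gives $\varphi\cong\langle t_j\rangle$, where $t_j$ is a local equation of $s_j$. The residue of $\psi\otimes\theta$ along $s_j$ is therefore a nondegenerate rank one form on $S$, that is, a sign $e_j$.

Let $\alpha\in F(C)$ and consider the class
\[
\beta=\psi\cdot\alpha\otimes\theta\in\Hr^i(X\times(C\setminus\Sigma),\I^{n+1}(\Lc\otimes\omega)).
\]
We compute its residues with (G2). Since $\psi$ is defined along $C_\infty$ and vanishes there, the residue of $\beta$ along $X\times C_\infty$ is zero. Hence $\beta$ extends to $X\times(\overline C\setminus\Sigma)$. Since $\alpha$ is defined along $X\times s_j$, the residue of $\beta$ there is $e_js_j^*\alpha$, up to a sign independent of $j$. The exact sequence for $X\times\Sigma\subseteq X\times\overline C$ now gives $\sum_j s_{j*}(e_js_j^*\alpha)=0$. Pushing forward to $X\times S$ by (G3), we get
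\[
e_0\,s_0^*\alpha+e_1\,s_1^*\alpha=0.
\]
The signs $e_j$ do not depend on $X$, $\Lc$, $i$, $n$ or $\alpha$. Taking $X=\Spec\R$, $i=n=0$ and $\alpha=1$, and restricting to the closed point of $S$, we find $e_0+e_1=0$. The lemma follows.
\end{proof}

\begin{prop}\label{prop:rigidity}
The pullback map $F(\Spec\R)\to F(S)$ is bijective.
\end{prop}

\begin{proof}
Restriction to the closed point is a left inverse. We prove surjectivity by induction on $\dim S$, the case of dimension $0$ being trivial. Consider an element of $F(S)$. After replacing $U$ by a connected étale neighbourhood of $u$, we may assume that it comes from some $\alpha\in F(U)$ and that $\omega_U$ is trivial. By (C1), we may also assume that there is an elementary fibration $g:U\to V$. Shrinking $V$ around $v=g(u)$ makes $\omega_V$ trivial, and hence $\omega_{U/V}$ too.

Let $J$ be as in (C2). Multiplication by $2$ is étale, so $2J_v(\R)$ is a neighbourhood of $0$ in $J_v(\R)$. The fibre $U_v$ is a smooth curve, so $u$ is not isolated in $U_v(\R)$. By continuity of $u'\mapsto\Os(u-u')$, there is a point $u'\neq u$ of $U_v(\R)$ such that the class of $\Os(u-u')$ lies in $2J_v(\R)$.

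Let $T$ be the henselisation of $V$ at $v$. As $g$ is smooth, there is a $V$-morphism $T\to U$ sending the closed point to $u'$. Let $s_0:S\to U$ be the canonical map and let $s_1$ be the composite $S\to T\to U$. We view both as sections of $C=U\times_VS$. They are disjoint because they differ at the closed point of $S$. The class of $\Os(s_0-s_1)$ in $J(S)$ is divisible by $2$ at the closed point. Since multiplication by $2$ is étale and $S$ is henselian, it is divisible by $2$ in $J(S)$.

Lemma \ref{lem:sections} now shows that the given element $s_0^*\alpha$ equals $s_1^*\alpha$. The latter comes from $F(T)$, hence from $F(\Spec\R)$ by induction.
\end{proof}

\section{The quadratic real cycle class of the diagonal}\label{sec:diagonal}

Let $X$ be a connected smooth real variety of dimension $d$ and let $\Lc$ be a line bundle on $X$. In this section, sheaves on schemes are Nisnevich sheaves and tensor products of complexes are derived. Our reference for sheaves on manifolds is \cite[Chapters II and III]{KS}.

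\subsection{A Künneth decomposition}

By the theorems of Nagata and Hironaka, we can write $X=B\setminus(D_1\cup\dots\cup D_r)$, where $B$ is smooth and proper and the $D_k$ are divisors whose intersections $D_A=\bigcap_{k\in A}D_k$ are all smooth. We set $D_\emptyset=B$. Extend $\omega_X\otimes\Lc^{-1}$ to a line bundle $\Mc$ on $B$. Denote by $q:X\times B\to X$ and $p:X\times B\to B$ the projections, and use the same letters on real points.

To take cohomology relative to the boundary, we use three complexes of sheaves, on $B$, on $X\times B$ and on $B(\R)$ respectively. Their terms of degree $k\geqslant0$ are
\[
\Ws^k=\bigoplus_{|A|=k}\W(\Mc)_{D_A},\qquad
\Is^k=\bigoplus_{|A|=k}\I^d(\Lc\boxtimes\Mc)_{X\times D_A},\qquad
\Zs^k=\bigoplus_{|A|=k}\Z(\Mc)_{D_A(\R)}.
\]
Each summand is formed on the indicated closed subspace and then pushed forward, which is an exact operation. The differentials are alternating sums of restriction maps. If $X$ is proper, then $B=X$ and each complex is a single sheaf.

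At a point of $B(\R)\setminus X(\R)$, the stalk of $\Zs$ is the augmented cochain complex of a simplex, so it is acyclic. Thus $\Zs$ is a resolution of the extension by zero of $\Z(\Mc)_{|X(\R)}$. Set
\[
E=\RG(X,\I^d(\Lc)),\qquad P=\RG(X(\R),\Z(\Lc)),\qquad Q=\RG(B(\R),\Zs)=\RG_{\mathrm c}(X(\R),\Z(\Mc)).
\]
The signature gives a morphism $\gamma:E\to P$, which induces $\gamma_d^c$ on $\Hr^c$. It also gives morphisms of complexes $\rho^*\Ws\to\Zs$ and $\rho^*\Is\to\Z(\Lc)\boxtimes\Zs$.

\begin{lem}\label{lem:kunneth}
For every $\delta\in\Hr^d(X\times B,\Is)$, the class $\gamma(\delta)$ lies in the image of the composite
\[
\Hr^d(E\otimes Q)\xrightarrow{\gamma\otimes1}\Hr^d(P\otimes Q)\xrightarrow{\times}\Hr^d(X(\R)\times B(\R),\Z(\Lc)\boxtimes\Zs),
\]
where $\times$ is the cross product.
\end{lem}

\begin{proof}
Regard $E$ and $P$ as constant complexes of sheaves. The counit $E\to\I^d(\Lc)$ on $X$ and the product of forms give morphisms
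\[
E\otimes p^*\Ws\to q^*\I^d(\Lc)\otimes p^*\Ws\to\Is.
\]
By adjunction we obtain $\mu:E\otimes\Ws\to\Rr p_*\Is$. The same construction on real points defines the cross product. Because the signature is multiplicative, the following square on $B(\R)$ commutes:
\[
\begin{tikzcd}[column sep=large]
E\otimes\rho^*\Ws \arrow[r,"\rho^*\mu"] \arrow[d,"\gamma\otimes\sign_0"'] & \rho^*\Rr p_*\Is \arrow[d] \\
P\otimes\Zs \arrow[r,"\times"] & \Rr p_*(\Z(\Lc)\boxtimes\Zs).
\end{tikzcd}
\]
The right vertical arrow is the base change morphism $\rho^*\Rr p_*\to\Rr p_*\rho^*$ followed by $\sign_d$.

We claim that $\sign_0:\rho^*\Ws\to\Zs$ and $\rho^*\mu$ are isomorphisms. The complexes are bounded, so it suffices to check this for the summand indexed by a given $A$, on the stalk at a point $b\in B(\R)$. If $b\notin D_A$, all the stalks vanish. Otherwise, let $S$ be the henselisation of $D_A$ at $b$ and trivialise $\Mc$ over $S$. The first map becomes $\sign:\W(S)\to\Z$. It is bijective by Proposition \ref{prop:rigidity}, applied with $\Spec\R$ in place of $X$, and Sylvester's law of inertia. The second map then becomes the pullback $E\to\RG(X\times S,\I^d(\Lc))$, which is an isomorphism by Proposition \ref{prop:rigidity}. This proves the claim.

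The class $\delta\in\Hr^d(B,\Rr p_*\Is)$ pulls back to an element of $\Hr^d(B(\R),\rho^*\Rr p_*\Is)$, which the right vertical arrow sends to $\gamma(\delta)$. By the claim, this element comes from $\Hr^d(B(\R),E\otimes\Zs)$. Since $B(\R)$ is compact, the projection formula identifies the last group with $\Hr^d(E\otimes Q)$. The commutativity of the square completes the proof.
\end{proof}

\subsection{Application to the diagonal}

The diagonal $\Delta\subseteq X\times X$ is closed in $X\times B$, being the graph of the inclusion $X\to B$. Excision and forgetting supports therefore give maps
\begin{align*}
\Hr^d_\Delta(X\times X,\I^d(\Lc\boxtimes\Mc))&\longrightarrow\Hr^d(X\times B,\Is),\\
\Hr^d_{\Delta(\R)}(X(\R)\times X(\R),\Z(\Lc)\boxtimes\Z(\Mc))&\longrightarrow\Hr^d(X(\R)\times B(\R),\Z(\Lc)\boxtimes\Zs),
\end{align*}
compatible with $\gamma$. The normal bundle of $\Delta$ has determinant $\omega_X^{-1}$. By (G1) and the choice of $\Mc$, the source of the first map is thus $\Hr^0(X,\W)$. Let $\tau$ be the element corresponding to $\langle1\rangle$. By the Thom isomorphism, the source of the second map is $\Hom(\ori,\Z(\Lc)\otimes\Z(\Mc))$, where $\ori$ is the orientation sheaf of $X(\R)$.

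The next lemma is a case of the compatibility of $\gamma$ with pushforwards \cite[\S4]{HWXZ}. We include the computation.

\begin{lem}\label{lem:thom}
The class $\gamma(\tau)$ is a Thom class: it corresponds to an isomorphism $\ori\cong\Z(\Lc)\otimes\Z(\Mc)$.
\end{lem}

\begin{proof}
The question is local. We may assume that the twist is trivial and that $\Delta$ is cut out by functions $t_1,\dots,t_d$ that are part of a system of étale coordinates. Set
\[
Z_k=\{t_1=\dots=t_k=0,\ t_{k+1}\cdots t_d\neq0\}.
\]
The connecting maps $\Hr^{k-1}_{Z_{k-1}}\to\Hr^k_{Z_k}$ in cohomology with locally closed supports commute with $\gamma$. In $\I$-cohomology, the $k$-th map is the residue along $t_k=0$. On real points, it is up to sign the jump of a locally constant function across $t_k=0$.

Start from the section $\langle1,t_1\rangle\otimes\dots\otimes\langle1,t_d\rangle$ of $\I^d$ over $Z_0$. Its iterated residue is $\langle w\rangle\tau$ for some unit $w$. Its image under $\sign_d$ is the indicator function of $\{t_1>0,\dots,t_d>0\}$, whose iterated jump is $\pm1$. Since $\langle w\rangle$ has signature $\pm1$, the class $\gamma(\tau)$ is a generator at every point.
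\end{proof}

\begin{theo}\label{theo:split}
For every $c\geqslant0$, the map $\gamma_d^c:\Hr^c(X,\I^d(\Lc))\to\Hr^c(X(\R),\Z(\Lc))$ is split surjective.
\end{theo}

\begin{proof}
Identify $\Z(\Lc)\otimes\Z(\Mc)$ with $\ori$ by Lemma \ref{lem:thom}. Let $\delta\in\Hr^d(X\times B,\Is)$ be the image of $\tau$. By Lemma \ref{lem:kunneth}, the class $\gamma(\delta)$ is the image of some $\xi\in\Hr^d(E\otimes Q)$.

Let $a\in\Hr^c(X(\R),\Z(\Lc))$. Cup product with $a$ followed by integration over $X(\R)$ defines a morphism $\lambda_a:Q\to\Z[c-d]$ in the derived category. Put
\[
\sigma(a)=(1\otimes\lambda_a)(\xi)\in\Hr^c(E)=\Hr^c(X,\I^d(\Lc)).
\]
The map $\sigma$ is additive. We show that it is a section of $\gamma_d^c$, up to a sign depending only on $c$ and $d$.

The cohomology of $\Z(\Lc)\boxtimes\Zs$ is the cohomology of $\Z(\Lc)\boxtimes\Z(\Mc)$ on $X(\R)\times X(\R)$ with supports proper over the first factor. We may therefore multiply $\gamma(\delta)$ by $p^*a$ and integrate along the fibres of $q$; denote this integration by $q_!$. Since $\gamma(\delta)$ is the image of $(\gamma\otimes1)(\xi)$ under the cross product, the projection formula gives
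\[
q_!(\gamma(\delta)\cup p^*a)=\pm(\gamma\otimes\lambda_a)(\xi)=\pm\gamma_d^c(\sigma(a)).
\]
On the other hand, $\gamma(\delta)$ comes from the Thom class of $\Delta(\R)$, and $p$ and $q$ both restrict to the identity of $\Delta(\R)=X(\R)$. Hence $q_!(\gamma(\delta)\cup p^*a)=\pm a$. Therefore $\gamma_d^c\circ\sigma=\pm\mathrm{Id}$.
\end{proof}

\section{The exponent of the cokernel}\label{sec:exponent}

\begin{theo}\label{theo:exponent}
Let $X$ be a smooth real variety of dimension $d$, let $\Lc$ be a line bundle on $X$ and let $0\leqslant c\leqslant d$. The maps $\gamma_c^c$ and $\widetilde\gamma^c$ have the same image, and this image contains $2^{d-c}\Hr^c(X(\R),\Z(\Lc))$.
\end{theo}

\begin{proof}
We may treat the connected components of $X$ separately, discarding those of dimension less than $c$. So assume that $X$ is connected. On the subsheaf $\I^d(\Lc)$ of $\I^c(\Lc)$ we have $\sign_c=2^{d-c}\sign_d$. The composite
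\[
\Hr^c(X,\I^d(\Lc))\to\Hr^c(X,\I^c(\Lc))\xrightarrow{\gamma_c^c}\Hr^c(X(\R),\Z(\Lc))
\]
is therefore $2^{d-c}\gamma_d^c$. By Theorem \ref{theo:split}, its image is $2^{d-c}\Hr^c(X(\R),\Z(\Lc))$.

It remains to see that $\CHW^c(X,\Lc)=\Hr^c(X,\mathbf K_c^{\mathrm{MW}}(\Lc))$ surjects onto $\Hr^c(X,\I^c(\Lc))$. In degree $c$, the morphism of Gersten complexes is a sum of twists of the surjections $\mathrm K_0^{\mathrm{MW}}(\kappa)=\mathrm{GW}(\kappa)\to\mathrm W(\kappa)$, where $\kappa$ runs over residue fields. In degree $c+1$, it is a sum of twists of the isomorphisms $\mathrm K_{-1}^{\mathrm{MW}}(\kappa)\cong\mathrm W(\kappa)$ \cite[Lemma 3.10]{Mor}. Every cocycle of degree $c$ thus lifts to a cocycle.
\end{proof}

Taking $c\in\{0,d-2,d-1,d\}$ in Theorem \ref{theo:exponent} gives \cite[Theorem 6.6]{Ler}, with no vanishing hypothesis in codimension $d-2$.

\end{document}
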